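# Shadowing in the hyperspace of continua: a mixing obstruction and a classification by cyclic elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a homeomorphism of a Peano continuum $X$, and let $C(f)$ be the induced map on the hyperspace of subcontinua. We prove that if $X$ has no cut points and $C(f)$ has shadowing, then $C(f)$ is topologically mixing. We deduce that $C(f)$ fails to have shadowing for every homeomorphism of a compact surface and for every Axiom A diffeomorphism. This settles the Morse–Smale question of Arbieto–Bohorquez and Carvalho–Darji. When $X$ embeds in a surface, or $f$ is entropy-expansive or continuum-wise expansive, we obtain a complete classification: $C(f)$ has shadowing if and only if $f$ has shadowing and no true cyclic element of $X$ is periodic. The "if" direction holds without restriction. It gives homeomorphisms in every dimension for which $C(f)$ has shadowing, answering the other question of Carvalho and Darji.

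## 1. Introduction

A *continuum* is a nonempty compact connected metric space. It is *Peano* if it is locally connected. We write $C(X)$ for the space of subcontinua of $X$ with the Hausdorff metric $d_H$. A homeomorphism $f$ of $X$ induces a homeomorphism $C(f)\colon K\mapsto f(K)$ of $C(X)$.

A *$\delta$-pseudo-orbit* is a sequence with $d(f(x_n),x_{n+1})\le\delta$ for all $n$. A finite one is a *$\delta$-chain*. The map $f$ has *shadowing* if for each $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit $(x_n)_{n\in\mathbb Z}$ admits a point $x$ with $d(f^nx,x_n)\le\varepsilon$ for all $n$.

### Previous results

The problem is to decide when $C(f)$ has shadowing. To my knowledge, the best previous results are these.

* Fernández and Good [FG] proved that shadowing for $C(f)$ implies shadowing for $f$. For the hyperspace of all compact subsets they proved that the two properties are equivalent.
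* Arbieto and Bohorquez [AB] proved that $C(f)$ does not have shadowing for Morse–Smale diffeomorphisms of $S^1$, or for the north–south diffeomorphism of $S^2$.
* Carvalho and Darji [CD] proved the same for transitive Anosov diffeomorphisms and, more generally, transitive continuum-wise hyperbolic homeomorphisms. They also showed that for monotone maps of dendrites, $C(f)$ has shadowing if and only if $f$ does.
* Katić and Milinković [KM] proved that $C(f)$ does not have shadowing for time-one maps of Morse–Smale gradient flows.

Carvalho and Darji end their paper with two questions, the second taken from [AB].

**Question 1.** Can $C(f)$ have shadowing on a continuum of dimension greater than one?

**Question 2.** Can $C(f)$ have shadowing for a Morse–Smale diffeomorphism of a closed manifold?

Constant maps answer Question 1 trivially, so we consider it for homeomorphisms.

### New results

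Put $\Gamma_c(x)=\{y: d(f^nx,f^ny)\le c\text{ for all }n\in\mathbb Z\}$. The homeomorphism $f$ is *entropy-expansive* [Bo] if, for some $c>0$, its topological entropy on every set $\Gamma_c(x)$ is zero. This class contains all expansive homeomorphisms and all homeomorphisms of zero entropy. It is *cw-expansive* [Ka] if, for some $c>0$, no $\Gamma_c(x)$ contains a nondegenerate continuum. A *local cut point* is a point that disconnects one of its connected open neighbourhoods.

**Theorem A.** *Let $X$ be a nondegenerate Peano continuum without cut points. Let $f$ be a homeomorphism of $X$ such that $C(f)$ has shadowing. Then $C(f)$, and hence $f$, is topologically mixing. Moreover:*

1. *$X$ has no local cut point, and no nonempty open subset of $X$ embeds in the plane;*
2. *$f$ is neither cw-expansive nor entropy-expansive.*

A *true cyclic element* of a Peano continuum is a maximal nondegenerate connected subset having no cut point of its own. A homeomorphism permutes these sets, and we call $E$ *periodic* if $f^p(E)=E$ for some $p\ge1$. A dendrite has no true cyclic elements, whereas a closed connected manifold of positive dimension is its own unique true cyclic element. The next theorem therefore places the positive and negative results of [CD] for homeomorphisms under one criterion.

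**Theorem B.** *Let $f$ be a homeomorphism of a Peano continuum $X$.*

1. *If $f$ has shadowing and no true cyclic element of $X$ is periodic, then $C(f)$ has shadowing.*
2. *The converse holds if $X$ embeds in a surface, or if $f$ is entropy-expansive, or if $f$ is cw-expansive.*

**Corollary C.** *The map $C(f)$ does not have shadowing if $f$ is any homeomorphism of the circle or of a compact connected surface. The same holds if $f$ is a $C^1$ diffeomorphism of a closed connected smooth manifold $M$ of positive dimension and one of the following is true:*

1. *$f$ satisfies Axiom A (for example, $f$ is Morse–Smale or Anosov);*
2. *$f$ is not a $C^1$ limit of diffeomorphisms with a homoclinic tangency;*
3. *$f$ has a hyperbolic periodic point whose stable and unstable manifolds are everywhere transverse;*
4. *$f$ has a hyperbolic periodic point and $\dim M\le5$.*

*The set of $f$ for which $C(f)$ has shadowing is meagre in $\mathrm{Diff}^1(M)$ and nowhere dense in $\mathrm{Homeo}(M)$.*

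**Corollary D.** *Every nondegenerate Peano continuum embeds in a Peano continuum of the same dimension that carries a homeomorphism $f$ for which $C(f)$ has shadowing.*

Thus the answer to Question 1 is yes in every dimension, and the answer to Question 2 is no.

One case remains undecided. I do not know whether any system satisfies the hypotheses of Theorem A. For arbitrary homeomorphisms of manifolds of dimension at least three, the theorem gives strong necessary conditions but does not prove nonexistence.

### Method

The main step is to show that, in the absence of cut points, any proper attractor destroys shadowing for $C(f)$. The idea of opening a loop that runs between a source and a sink is due to [AB]. In [KM] the loop consists of two gradient trajectories. Here there is no flow, and the attractor and repeller may be large sets with arbitrary dynamics. We construct two disjoint periodic paths between them and cut the paths at widely separated times.

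The use of continua that are small in both the distant past and the distant future is inspired by [CD]. The proof of Theorem B(1) builds on the finite-set construction of [FG] and the connected neighbourhoods used in [CD].

## 2. Preliminaries

On compact spaces, shadowing does not depend on the metric, passes to nonzero iterates, and can be tested on finite pseudo-orbits [Pi].

Write $N_r(K)$ for the closed $r$-neighbourhood of $K$. We give every Peano continuum a convex metric [Bi], so that $N_r(K)$ is a continuum whenever $K$ is. In a Peano continuum, components of open sets are open and arcwise connected. For every continuum $Z$, the space $C(Z)$ is a continuum. See [Na] for these facts.

A *trapping set* for $f$ is a closed set $D$ with $\emptyset\ne D\ne X$ and $f(D)\subset\operatorname{int}D$.

**Lemma 2.1.** *Suppose a homeomorphism $f$ of a continuum has no trapping set. Then for each $\delta>0$ there is $m$ such that any two points are joined by a $\delta$-chain with exactly $m$ steps.*

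*Proof.* Fix $x$ and $\delta$. Let $S$ be the set of endpoints of $\delta$-chains of positive length starting at $x$. Then $f(\overline S)\subset\operatorname{int}S$. Since there is no trapping set, $\overline S=X$, and so $X=f(\overline S)\subset S$. Thus $f$ is chain transitive. On a connected compact space, chain transitivity implies chain mixing [RW, Corollary 14], which gives the assertion. ∎

## 3. Attractors obstruct shadowing

**Proposition 3.1.** *Let $f$ be a homeomorphism of a Peano continuum $X$ without cut points. If $f$ has a trapping set, then $C(f)$ does not have shadowing.*

It suffices to disprove shadowing for $C(g)$, where $g$ is some positive iterate of $f$. We do this in three steps.

### Step 1. A connected attractor and a connected repeller

**Lemma 3.2.** *There are a positive iterate $g$ of $f$ and a continuous function $\tau\colon X\to[-\infty,\infty]$ such that $\tau\circ g=\tau+1$, and both $A=\tau^{-1}(\infty)$ and $R=\tau^{-1}(-\infty)$ are continua.*

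*Proof.* We begin with an observation. If $F$ is a homeomorphism and $U$ is a nonempty open set with $F(\overline U)\subset U$, then some component $V$ of $U$ satisfies $F^p(\overline V)\subset V$ for some $p\ge1$. Indeed, for each component $V$, the set $F(\overline V)$ lies in a single component $\sigma(V)$. The compact set $F(\overline U)$ meets only finitely many components. So $\sigma$ has finite range, and therefore has a periodic point.

Apply this to $f$ and the interior of a trapping set. We obtain a nonempty connected open set $V$ with $\overline V\ne X$ and $f^p(\overline V)\subset V$. Apply it again to $f^{-p}$ and $X\setminus\overline V$. We obtain a component $V'$ of $X\setminus\overline V$ and a positive iterate $g$ of $f$ with $g^{-1}(\overline{V'})\subset V'$.

Let $D=X\setminus V'$. Then $g(D)\subset\operatorname{int}D$. The set $D$ is the union of $\overline V$ and the closures of the other components of $X\setminus\overline V$. Each such closure meets $\overline V$, so $D$ is connected. Hence
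$$A=\bigcap_{n\ge0}g^n(D),\qquad R=\bigcap_{n\ge0}g^{-n}(\overline{V'})$$
are disjoint $g$-invariant continua.

Choose a continuous $\varphi\colon X\to[0,1]$ equal to $1$ on $g(D)$ and to $0$ outside $\operatorname{int}D$. Set
$$\tau(x)=\sum_{n<0}\varphi(g^nx)-\sum_{n\ge0}\bigl(1-\varphi(g^nx)\bigr).$$
This equals $\infty$ on $A$ and $-\infty$ on $R$. Elsewhere both sums are locally finite. For $m\ge1$ we have $\tau\ge m-1$ on the neighbourhood $g^m(\operatorname{int}D)$ of $A$, and $\tau\le-m$ on the neighbourhood $X\setminus g^{-m}(D)$ of $R$. So $\tau$ is continuous. Shifting the index gives $\tau\circ g=\tau+1$. ∎

### Step 2. Two disjoint routes

Let $W=X\setminus(A\cup R)$. It is nonempty because $X$ is connected. A *route* is a continuous map $\gamma\colon\mathbb R\to W$ such that, for some integer $p\ge1$,
$$\gamma(t+p)=g^p\gamma(t)\quad\text{for all }t.$$
Every path in $W$ from a point $y$ to $g^py$ extends to a route by concatenating its $g^p$-translates. For a route, $\tau(\gamma(t))-t$ is bounded. Thus $\gamma$ is proper, and its image is closed in $W$.

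We may *rescale* by replacing $g$, $\tau$, $\gamma(t)$ with $g^p$, $\tau/p$, $\gamma(pt)$. This leaves $A$, $R$ and $W$ unchanged. It lets us assume $p=1$ for any finite collection of routes.

**Lemma 3.3.** *There are two routes with disjoint images.*

*Proof.* Let $W_0$ be a component of $W$. Its boundary is nonempty and lies in $A\cup R$, so the interval $\tau(W_0)$ is unbounded. Hence $g^n(W_0)$ meets $\tau^{-1}(0)$ for infinitely many $n\in\mathbb Z$. This compact set meets only finitely many components of $W$. So $W_0$ is periodic, and therefore contains a route. If $W$ is disconnected, we are done. Assume from now on that $W$ is connected.

*(a) There is an injective route.* Take an arc $j\colon[0,1]\to W$ from some $y$ to $gy$. Consider the pairs $a\le b$ such that $j(b)=g^kj(a)$ for some $k\ne0$. Only finitely many $k$ can occur, since $\tau\circ j$ is bounded. These pairs therefore form a nonempty compact set, and it misses the diagonal.

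Choose such a pair with $b-a$ minimal. Reversing the arc if necessary, assume $k>0$. By minimality, the $g^k$-translates of $j([a,b])$ meet only at the common endpoints of consecutive translates. Their concatenation is an injective route $\gamma$. Rescale so that $\gamma(t+1)=g\gamma(t)$, and let $\rho=\gamma(\mathbb R)$.

A *bridge* is a path $\beta\colon[0,1]\to W$ from $\gamma(l)$ to $\gamma(r)$, where $l<r$, whose *interior* $\beta((0,1))$ misses $\rho$. Its *span* is the interval $(l,r)$.

*(b) Every $t\in\mathbb R$ lies in the span of a bridge.* There is a constant $b$ such that every $y\in W$ can be joined to $\rho$ by a path on which $|\tau-\tau(y)|\le b$. To see this, cover $\tau^{-1}([0,1])$ by finitely many connected open subsets of $\tau^{-1}((-1,2))$, join each of them to $\rho$ in $W$, and translate by powers of $g$.

Put $x=\gamma(t)$. Choose $H>|\tau(x)|$ so large that $\tau(\gamma(s))<-H$ implies $s<t$, and $\tau(\gamma(s))>H$ implies $s>t$. Since $x$ is not a cut point, there is a path from $R$ to $A$ in $X\setminus\{x\}$. It has a subpath in $W$ from the level $\tau=-H-b-1$ to the level $\tau=H+b+1$. Join both ends of this subpath to $\rho$ as above.

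The result is a path in $W\setminus\{x\}$ from $\gamma((-\infty,t))$ to $\gamma((t,\infty))$. These two sets are disjoint and closed in $W\setminus\{x\}$. The portion of the path between its last visit to the first set and its next visit to the second is the required bridge.

*(c) Making the bridges disjoint.* Choose finitely many bridges whose spans cover $[0,1]$, and take all their $g$-translates. On this family, consider the equivalence relation generated by "the interiors meet". For a class $c$, let $|c|$ be the union of the interiors of its members. The sets $|c|$ are path connected, pairwise disjoint, and disjoint from $\rho$.

An infinite class contains both $\beta$ and $g^p\beta$ for some bridge $\beta$ and some $p\ge1$. In that case $|c|$ contains a path from some $y$ to $g^py$. This path generates a route disjoint from $\rho$, and we are done.

So suppose all classes are finite. Let $l(c)$ and $r(c)$ be the smallest and largest endpoints of spans of members of $c$. There is a bridge $\beta_c$ with span $(l(c),r(c))$ and interior in $|c|$. Since $l(gc)=l(c)+1$, the powers of $g$ act freely on the classes, and we may arrange that $\beta_{gc}=g\beta_c$. There are finitely many orbits of classes, so each $t$ lies in a finite, nonzero number of the spans $(l(c),r(c))$.

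*(d) Alternating bridges.* We use a periodic version of the "vine" construction from graph theory. For each $t$, choose a class $c(t)$ whose span contains $t$ and has the largest possible right endpoint. Make the choices so that $c(t+1)=gc(t)$.

The map $t\mapsto r(c(t))$ moves every point to the right, commutes with translation by $1$, and takes finitely many values modulo $1$. It therefore has an increasing orbit $(t_k)_{k\in\mathbb Z}$ with $t_{k+q}=t_k+p$ for some integers $p,q\ge1$. Write $c_k=c(t_k)$ and $l_k=l(c_k)$. Then $r(c_k)=t_{k+1}$, so the classes $c_k$ are distinct. Moreover,
$$t_{k-1}\le l_k<t_k.$$
The first inequality holds because otherwise the span of $c_k$ would contain $t_{k-1}$ and extend further right than the span of $c_{k-1}$.

Let $\sigma_k$ be the bridge $\beta_{c_k}$ followed by $\gamma|_{[t_{k+1},\,l_{k+2}]}$. It runs from $\gamma(l_k)$ to $\gamma(l_{k+2})$, and $\sigma_{k+2q}=g^{2p}\sigma_k$. So the paths $\sigma_k$ with $k$ even concatenate to a route, as do those with $k$ odd.

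Off $\rho$, these routes lie in different sets $|c_k|$. On $\rho$, the first lies in the sets $\gamma([t_j,t_{j+1}))$ with $j$ odd, and the second lies in those with $j$ even. Hence the routes are disjoint. ∎

### Step 3. A pseudo-orbit that cannot be shadowed

*Proof of Proposition 3.1.* Take routes $\gamma_1,\gamma_2$ with disjoint images $\rho_1,\rho_2$, and rescale so that $\gamma_i(t+1)=g\gamma_i(t)$. Let $\psi(s)=\max(0,1-|s|)$, and define
$$u(x)=\sum_{n\in\mathbb Z}\psi(\tau(x)+n)\,\bigl(d(g^nx,\rho_1)-d(g^nx,\rho_2)\bigr),\qquad x\in W.$$
The function $u$ is continuous and $g$-invariant. It is negative on $\rho_1$ and positive on $\rho_2$.

Choose $w>\sup_{i,t}|\tau(\gamma_i(t))-t|$. For $i\in\{1,2\}$ and $n\in\mathbb Z$, put
$$Y=A\cup R\cup\rho_1\cup\rho_2,\qquad K^i_n=A\cup R\cup\rho_{3-i}\cup\gamma_i\bigl(\{t:|t-n|\ge w\}\bigr).$$
Each $K_n^i$ is compact. It is also connected: the closure of $\rho_{3-i}$ meets both continua $A$ and $R$, and the closure of each remaining half-route meets one of them.

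We have $g(K_n^i)=K_{n+1}^i$. The omitted part of $\rho_i$ converges to $A$ as $n\to\infty$ and to $R$ as $n\to-\infty$, in the sense that it eventually lies in any neighbourhood of that set. Hence
$$d_H(K_n^i,Y)\to0\quad\text{as }|n|\to\infty.\tag{1}$$

Consider the following compact subsets of $W$:
$$S_0=\{u=0,\ 0\le\tau\le1\},\quad S_1=\{u\le0,\ \tau=0\},\quad S_2=\{u\ge0,\ \tau=0\}.$$
The set $S_0$ misses $Y$. For $i=1,2$, every point of $K_0^i$ with $\tau=0$ lies on $\rho_{3-i}$, so $S_i$ misses $K_0^i$. Fix $\varepsilon>0$ such that

* $N_\varepsilon(Y)\cap S_0=\emptyset$, and $N_\varepsilon(K_0^i)\cap S_i=\emptyset$ for $i=1,2$;
* $\tau>0$ on $N_\varepsilon(A)$, and $\tau<0$ on $N_\varepsilon(R)$.

Let $\delta>0$ be arbitrary. By (1), for a large integer $T\ge1$ the sequence
$$K_n=\begin{cases}K_n^1,&n\le T,\\ K_{n-2T}^2,&n>T\end{cases}$$
is a $\delta$-pseudo-orbit of $C(g)$. Suppose that a continuum $Z$ $\varepsilon$-shadows it. Then:

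* $Z$ has no point with $u=0$, since some iterate of such a point lies in $S_0$;
* $Z$ has no point with $\tau=0$ and $u\le0$, since $Z\subset N_\varepsilon(K_0^1)$;
* $Z$ has no point with $\tau=-2T$ and $u\ge0$, since $g^{2T}Z\subset N_\varepsilon(K_0^2)$.

Define an open set $G$ and a closed set $F\supset G$ by
$$G=\{\tau>0\}\cup\{x\in W:\tau(x)>-2T,\ u(x)>0\},$$
$$F=\{\tau\ge0\}\cup\{x\in W:-2T\le\tau(x)\le0,\ u(x)\ge0\}.$$
The three exclusions show that $Z$ misses $F\setminus G$. Thus $Z\cap F=Z\cap G$ is both open and closed in $Z$.

This set is nonempty, because $Z$ meets $N_\varepsilon(A)$. It is not all of $Z$, because $g^{2T}Z$ meets $N_\varepsilon(R)$, so that $Z$ has a point with $\tau<-2T$. This contradicts the connectedness of $Z$. ∎

## 4. Proof of Theorem A

Throughout this section, $X$ and $f$ satisfy the hypotheses of Theorem A.

**Lemma 4.1.** *For every $\varepsilon>0$ there is $N$ with the following property. For all $K,L\in C(X)$ and $n\ge N$ there is $Z\in C(X)$ such that*
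$$d_H(f^{-j}Z,f^{-j}K)\le\varepsilon\quad\text{and}\quad d_H(f^{n+j}Z,f^jL)\le\varepsilon\qquad\text{for all }j\ge0,$$
*and $d_H(f^kZ,X)\le\varepsilon$ for some $k\in[0,n]$.*

*Proof.* Take $\delta$ corresponding to $\varepsilon$ in the shadowing property of $C(f)$. By Proposition 3.1, $f$ has no trapping set, so Lemma 2.1 supplies an integer $m$. Define continua
$$K_0=K,\quad K_{j+1}=N_\delta(fK_j),\qquad L_0=L,\quad L_{j+1}=f^{-1}(N_\delta(L_j)).$$
The set $K_m$ contains the endpoint of every $m$-step $\delta$-chain starting in $K$. The set $L_m$ contains the starting point of every such chain ending in $L$. Hence $K_m=L_m=X$.

For $n\ge N:=2m$, follow the past orbit of $K$, then $K_0,\dots,K_m$, then stay at $X$ for $n-2m$ steps, then follow $L_{m-1},\dots,L_0$ and the future orbit of $L$. This is a $\delta$-pseudo-orbit. Take $Z$ to be a continuum that $\varepsilon$-shadows it. ∎

In particular, $C(f)$ is topologically mixing. Taking $K$ and $L$ to be singletons shows that $f$ is too.

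### Proof of assertion (1)

Say that continua $K,L$ *intersect stably* if any two continua sufficiently close to $K$ and $L$, respectively, intersect. There is no such pair in $X$. Indeed, fix $x\ne y$. Lemma 4.1 gives $K'$ and $L'$ arbitrarily close to $K$ and $L$, and a common time $n$, with $f^nK'$ close to $\{x\}$ and $f^nL'$ close to $\{y\}$. Then $K'\cap L'=\emptyset$.

Suppose that $V$ is connected and open, and that $V\setminus\{x\}$ is the disjoint union of nonempty open sets $V_1,V_2$. Take an arc $K\subset V$ from $V_1$ to $V_2$. Every continuum near $K$ lies in $V$ and meets both $V_i$, so it contains $x$. Thus $K$ intersects itself stably, which is impossible. Hence $X$ has no local cut point.

Now suppose a nonempty open set $U\subset X$ embeds in the plane, and identify $U$ with its image. Take an arc $J\subset U$. It has empty interior in $X$, since there are no local cut points. By local arcwise connectedness, we can therefore attach two disjoint short arcs to distinct non-endpoints of $J$. This gives a tree $T\subset U$ with four endpoints. Finite graphs in the plane are tame [Mo, Chapter 10], so we may assume $T$ is polygonal.

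Choose a closed disc $\Delta$ whose boundary crosses each terminal edge once and meets $T$ nowhere else, with the four endpoints outside $\Delta$. Label the crossing points $a_1,\dots,a_4$ in cyclic order. Let $K$ and $L$ be the endpoint-to-endpoint arcs of $T$ through $a_1,a_3$ and through $a_2,a_4$, respectively.

Take a thin open planar neighbourhood $O_K$ of $K$ such that $O_K\setminus\operatorname{int}\Delta$ consists of two separated pieces, meeting $\partial\Delta$ in short arcs about $a_1$ and $a_3$. Choose $O_L$ similarly, with the four short arcs pairwise disjoint. A continuum $K'\subset X$ close to $K$ lies in $U\cap O_K$ and meets both pieces. The same holds for $L'$ close to $L$.

If $K'$ and $L'$ were disjoint, they would have disjoint connected open planar neighbourhoods inside $O_K$ and $O_L$. The first would contain an arc crossing $\Delta$ from near $a_1$ to near $a_3$. The second would contain an arc crossing $\Delta$ from near $a_2$ to near $a_4$. Such arcs must meet, by the Jordan curve theorem. So $K$ and $L$ intersect stably, a contradiction.

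### Proof of assertion (2)

**Lemma 4.2.** *Let $0<\eta<c<\frac12\operatorname{diam}X$. There is a continuum $B$ such that $\operatorname{diam}B=c$, $\operatorname{diam}f^nB\le c$ for all $n$, and $\operatorname{diam}f^nB\le\eta$ for all sufficiently large $|n|$.*

*Proof.* Apply Lemma 4.1 with $\varepsilon=\eta/2$, with $K=L$ a singleton, and with $n=N$. The resulting continuum $Z$ satisfies $\operatorname{diam}f^jZ\le\eta$ for $j\notin[0,N]$, and $\operatorname{diam}f^kZ>c$ for some $k\in[0,N]$.

The function $B\mapsto\max_{0\le j\le N}\operatorname{diam}f^jB$ is continuous on the connected space $C(Z)$. It vanishes on singletons and exceeds $c$ at $Z$, so it equals $c$ at some $B$. Replace $B$ by an iterate at which the maximum is attained. ∎

Since $c$ can be arbitrarily small, $f$ is not cw-expansive.

Now fix $0<c<\frac12\operatorname{diam}X$. By [FG], $f$ has shadowing. Choose $\delta\in(0,c)$ such that $\delta$-pseudo-orbits of $f$ are $c/4$-shadowed. Take $B$ from Lemma 4.2 with $\eta=\delta$, and take $a,b\in B$ with $d(a,b)=c$. For large $m$, both sequences
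$$f^{-m-1}a,\ f^{-m}y,\ f^{-m+1}y,\ \dots,\ f^{m-1}y,\ f^ma\qquad(y=a,b)$$
are $\delta$-chains. Append to both the same $\delta$-chain from $f^ma$ to $f^{-m-1}a$, which exists by Lemma 2.1. We obtain two closed $\delta$-chains with the same base point and the same length $\ell$. Their corresponding terms are at distance at most $c$, and one pair is at distance exactly $c$.

For $\omega\in\{a,b\}^{\mathbb Z}$, concatenate these chains according to $\omega$, and let $x_\omega$ be a point that $c/4$-shadows the result. All the points $x_\omega$ lie in a single set $\Gamma_{2c}(x)$. If $\omega_i\ne\omega_i'$, the orbits of $x_\omega$ and $x_{\omega'}$ are at least $c/2$ apart at some time in $[i\ell,(i+1)\ell)$.

The entropy of $f$ on $\Gamma_{2c}(x)$ is therefore at least $(\log2)/\ell$. Since $c$ can be arbitrarily small, $f$ is not entropy-expansive. This completes the proof of Theorem A. ∎

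## 5. Proof of Theorem B

We use the following classical facts about the true cyclic elements of a Peano continuum $X$ [Wh, Chapter IV].

* **(E1)** Each is a Peano continuum without cut points. Every simple closed curve lies in one. Two distinct ones share at most one point. Only finitely many have diameter greater than a given positive number.
* **(E2)** The intersection of a true cyclic element with a connected subset of $X$ is connected or empty.
* **(E3)** If $E$ is a true cyclic element, each component of $X\setminus E$ has exactly one boundary point. Sending each component to that point defines a continuous retraction $r_E\colon X\to E$.

### Proof of part (2)

Suppose $C(f)$ has shadowing. Then $f$ has shadowing by [FG]. Suppose also that $g=f^p$ preserves a true cyclic element $E$. By its definition, $r_E$ commutes with $g$. If a continuum $Z\subset X$ closely shadows a pseudo-orbit of subcontinua of $E$, then so does $r_E(Z)$, by uniform continuity of $r_E$. Hence $C(g|_E)$ has shadowing, and Theorem A applies to $g|_E$.

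If $X$ embeds in a surface, then $E$ has a nonempty open subset that embeds in the plane. If $f$ is entropy-expansive or cw-expansive, so is $g|_E$, since both properties pass to iterates and to compact invariant subsets. Each case contradicts Theorem A. ∎

### Proof of part (1)

**Lemma 5.1.** *Let $J\subset X$ be an arc from $a$ to $b$. Let $S$ consist of $a$, $b$, and the points $z$ such that $a$ and $b$ lie in different components of $X\setminus\{z\}$. Then every point of $J\setminus S$ lies in a true cyclic element $E$ such that $J\cap E$ is an arc with both endpoints in $S$.*

*Proof.* Let $z\in J\setminus S$. There is an arc from $a$ to $b$ avoiding $z$. It has a subarc that joins the two components of $J\setminus\{z\}$ and otherwise misses $J$. Thus some simple closed curve contains a neighbourhood of $z$ in $J$. This curve lies in a true cyclic element $E$, and $J\cap E$ is an arc by (E2).

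Suppose an endpoint $z'$ of $J\cap E$ were not in $S$. The same argument would give a true cyclic element $E'$ containing a neighbourhood of $z'$ in $J$. Then $E$ and $E'$ would share an arc, so $E=E'$. This contradicts the choice of $z'$. ∎

Assume that $f$ has shadowing and that no true cyclic element is periodic. Fix $\varepsilon>0$, and call a true cyclic element *big* if its diameter exceeds $\varepsilon/2$. There are finitely many big elements, and none is periodic. So there is $P$ such that
$$\text{if $f^kE$ and $f^nE$ are both big, then }|n-k|\le P.\tag{2}$$

By uniform continuity, choose $\eta\in(0,\varepsilon/2)$ and $\delta>0$ such that every $\delta$-chain $K_0,\dots,K_m$ of $C(f)$ satisfies
$$f^{n-k}(N_\eta(K_k))\subset N_\varepsilon(K_n)\quad\text{whenever }0\le k,n\le m\text{ and }|n-k|\le P.\tag{3}$$
Decrease $\delta$ so that $\delta$-chains of $f$ are $\eta$-shadowed. Fix a $\delta$-chain $K_0,\dots,K_m$, and let $L_n$ be the continuum $N_\eta(K_n)$. We will construct a continuum that $\varepsilon$-shadows this chain.

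*A finite shadowing set.* Every point of every $K_n$ extends, forwards and backwards, to a $\delta$-chain $(x_j)_{j=0}^m$ with $x_j\in K_j$. Do this for the points of a finite $\eta$-net in each $K_n$, and shadow the resulting chains. We obtain a finite set $Q$ with
$$f^nQ\subset L_n\quad\text{and}\quad K_n\subset N_{2\eta}(f^nQ)\qquad(0\le n\le m).\tag{4}$$

*Connecting it.* We claim that any distinct $a,b\in Q$ lie in a continuum $Z_{ab}$ with $f^nZ_{ab}\subset N_\varepsilon(K_n)$ for $0\le n\le m$.

Take an arc $J$ from $a$ to $b$, and let $S$ be as in Lemma 5.1. The connected set $f^{-n}L_n$ contains $a$ and $b$, so it contains $S$. Thus
$$f^nS\subset L_n\qquad(0\le n\le m).\tag{5}$$

Let $\mathcal E$ be the family of true cyclic elements that meet $J$ in an arc with both endpoints in $S$. By (E1), these arcs have pairwise disjoint interiors. Only finitely many $E\in\mathcal E$ have a big image $f^kE$ with $0\le k\le m$. For each of them, choose such a time $k=k(E)$ and put
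$$Z_E=E\cap f^{-k(E)}L_{k(E)}.$$
By (E2) and (5), $Z_E$ is a continuum containing both endpoints of $J\cap E$. In $J$, replace each of these finitely many arcs $J\cap E$ by $Z_E$. The result is a continuum $Z_{ab}$ containing $a$ and $b$.

Let $z\in Z_{ab}$ and $0\le n\le m$. By Lemma 5.1, one of the following holds.

* $z\in S$. Then $f^nz\in L_n$ by (5).
* $z$ lies in some $E\in\mathcal E$ for which $f^nE$ is not big. Since $f^nE$ meets $L_n$ by (5), we get $d(f^nz,K_n)\le\varepsilon/2+\eta$.
* $z\in Z_E$ and $f^nE$ is big. Then $|n-k(E)|\le P$ by (2), so $f^nz\in N_\varepsilon(K_n)$ by (3).

This proves the claim. The union $Z$ of $Q$ and all the sets $Z_{ab}$ is a continuum. By the claim and (4), $d_H(f^nZ,K_n)\le\varepsilon$ for $0\le n\le m$. Since $\delta$ does not depend on $m$, the map $C(f)$ has shadowing. ∎

## 6. Proofs of the corollaries

### Proof of Corollary C

All the manifolds in the statement are Peano continua without cut points. Suppose $C(f)$ has shadowing. Theorem A(1) excludes the circle and surfaces.

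**Case 1.** By Theorem A, $f$ is mixing, so its nonwandering set is $M$. Under Axiom A, this makes $M$ a hyperbolic set. Then $f$ is expansive, contrary to Theorem A(2).

**Case 2.** Liao, Viana and Yang [LVY] proved that every $C^1$ diffeomorphism outside the closure of those with a homoclinic tangency is entropy-expansive. This again contradicts Theorem A(2).

**Cases 3 and 4.** Passing to an iterate, let $p$ be a hyperbolic fixed point. For small $r$, the set
$$W^s_r=\{x:d(f^jx,p)\le r\text{ for all }j\ge0\}$$
is a neighbourhood of $p$ in an embedded local stable disc $\Delta$. The analogous statement holds for the local unstable set.

Apply Lemma 4.1 with $K=L=\{p\}$ and small $\varepsilon$. It gives a nondegenerate continuum in $W^s(p)\cap W^u(p)$. If these manifolds were everywhere transverse, their intersection would be countable. This settles case 3, and it also shows that both manifolds have positive dimension.

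In case 4, replacing $f$ by $f^{-1}$ if necessary, we may assume $\dim\Delta\in\{1,2\}$. Choose arcs $K,L\subset W^s_{r/2}$ that intersect stably as subcontinua of $\Delta$: equal arcs in dimension one, or crossing arcs in dimension two. Fix $x\ne y$ in $M$. Apply Lemma 4.1 to the pairs $(\{x\},K)$ and $(\{y\},L)$, with a common $n$ and with $\varepsilon<r/2$ sufficiently small.

We obtain disjoint continua $Z_1$ and $Z_2$, close to $\{x\}$ and $\{y\}$. Their images $f^nZ_1$ and $f^nZ_2$ lie in $W_r^s\subset\Delta$ and are close to $K$ and $L$. These images must intersect, a contradiction.

**Genericity.** By the Kupka–Smale theorem and Pugh's general density theorem [Pu], a $C^1$-generic diffeomorphism falls under case 3. For homeomorphisms we may assume $\dim M\ge2$. The chain recurrent set of a generic homeomorphism is then a Cantor set [AHK], so by Lemma 2.1 a generic homeomorphism has a trapping set. Having a trapping set is a $C^0$-open condition. Proposition 3.1 therefore applies on an open dense subset of $\mathrm{Homeo}(M)$. ∎

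### Proof of Corollary D

The construction is a variant of the combs in [CD]. Let $Y$ be a nondegenerate Peano continuum with a base point. At each integer $n$ of the arc $[-\infty,\infty]$, attach a copy $Y_n$ of $Y$ by its base point, with $\operatorname{diam}Y_n\to0$ as $|n|\to\infty$. The result is a Peano continuum $X$. By the countable sum theorem, $\dim X=\dim Y$.

Let $f$ translate the arc by $1$ and carry $Y_n$ onto $Y_{n+1}$ by the natural identification. This is a homeomorphism. Two points that do not lie in a common $Y_n$ are separated by a point of the arc. So every true cyclic element lies in some $Y_n$, and none is periodic.

By Theorem B(1), it remains to check that $f$ has shadowing. Let $\pi\colon X\to[-\infty,\infty]$ be the retraction collapsing each $Y_n$ to $n$. Given $\varepsilon>0$, choose an integer $m\ge1$ such that $D_-=\{\pi\le-m\}$ and $D_+=\{\pi\ge m\}$ have diameter at most $\varepsilon$. For small $\delta$, a $\delta$-pseudo-orbit cannot enter $D_-$ from outside and cannot leave $D_+$. Between these sets, $\pi$ increases by at least $1/2$ at each step.

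A pseudo-orbit contained in $D_-$ or in $D_+$ is shadowed by a fixed point. Any other has a last term in $D_-$, which we index as $x_0$. For small $\delta$ we have $\pi(x_0)>-m-2$. Then $x_n$ and $f^nx_0$ both lie in $D_-$ for $n\le0$, and both lie in $D_+$ for $n\ge4m+1$. At the boundedly many remaining times they are $\varepsilon$-close if $\delta$ is small, by uniform continuity. Thus $f$ has shadowing. ∎

## References

[AHK] E. Akin, M. Hurley, J. Kennedy, *Dynamics of topologically generic homeomorphisms*, Mem. Amer. Math. Soc. 164 (2003), no. 783.

[AB] A. Arbieto, J. Bohorquez, *Shadowing, topological entropy and recurrence of induced Morse–Smale diffeomorphisms*, Math. Z. 303 (2023), Paper No. 68.

[Bi] R. H. Bing, *Partitioning a set*, Bull. Amer. Math. Soc. 55 (1949), 1101–1110.

[Bo] R. Bowen, *Entropy-expansive maps*, Trans. Amer. Math. Soc. 164 (1972), 323–331.

[CD] B. Carvalho, U. Darji, *Shadowing in the hyperspace of continua*, arXiv:2408.12688.

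[FG] L. Fernández, C. Good, *Shadowing for induced maps of hyperspaces*, Fund. Math. 235 (2016), 277–286.

[KM] J. Katić, D. Milinković, *Shadowing property on hyperspace of continua induced by Morse gradient system*, arXiv:2503.09745.

[Ka] H. Kato, *Continuum-wise expansive homeomorphisms*, Canad. J. Math. 45 (1993), 576–598.

[LVY] G. Liao, M. Viana, J. Yang, *The entropy conjecture for diffeomorphisms away from tangencies*, J. Eur. Math. Soc. 15 (2013), 2043–2060.

[Mo] E. E. Moise, *Geometric Topology in Dimensions 2 and 3*, Springer, 1977.

[Na] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[Pi] S. Yu. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. 1706, Springer, 1999.

[Pu] C. Pugh, *An improved closing lemma and a general density theorem*, Amer. J. Math. 89 (1967), 1010–1021.

[RW] D. Richeson, J. Wiseman, *Chain recurrence rates and topological entropy*, Topology Appl. 156 (2008), 251–261.

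[Wh] G. T. Whyburn, *Analytic Topology*, Amer. Math. Soc. Colloq. Publ. 28, 1942.
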